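\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\td}[1]{\widetilde{#1}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\pr}[1]{\left(#1\right)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\title{Scalar positive immersions in optimal codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
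We prove that an immersion of a closed $n$-manifold in $\R^q$, $q\ge n+2$, is regularly homotopic to one with positive scalar curvature if and only if the manifold has a metric of positive scalar curvature and the immersion has a nowhere vanishing normal field.
The same holds for embeddings and isotopies.
This answers a question of Florit and Hanke in all dimensions and for all fundamental groups.
The result follows from a smooth approximation theorem of Nash--Kuiper type which preserves lower scalar curvature bounds.
Its proof uses a rotational invariance and rank one spirals that resemble those of Lee and Wang's almost isoclinic Lagrangians.
\end{abstract}

\maketitle

\section{\bf Introduction}

An immersion $f\colon M^n\to\R^q$ is called \textit{scalar positive} if its induced metric $g_f$ has positive scalar curvature.
In terms of the second fundamental form $A$ and the mean curvature vector $H=\tr A$, the Gauss equation reads
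\begin{equation}\label{Gauss}
\Sc(g_f)=|H|^2-|A|^2.
\end{equation}
A scalar positive immersion therefore has a nowhere vanishing normal field, as Gromov and Rokhlin \cite{GR} observed.
Florit and Hanke \cite[Question~1.4]{FH} asked whether a closed manifold that has a metric of positive scalar curvature and an immersion in $\R^N$ must have a scalar positive immersion in $\R^{N+1}$.
We show that it must.

The idea is easiest to describe in codimension two.
If $X$ and $Y$ are the shape operators of an orthonormal normal frame, then
\begin{equation}\label{Gauss-wedge}
\Sc(g_f)=2\tr\pr{\wedge^2X+\wedge^2Y}.
\end{equation}
Lee and Wang \cite{LW} use the same operator $\wedge^2X+\wedge^2Y$, for a Lagrangian plane represented by $X+iY$, to build the canonical function on their almost isoclinic region.
Both the region and the function are invariant under rotations of the pair $(X,Y)$.
As a result, an almost isoclinic Lagrangian can spiral arbitrarily fast: after a rotation, the spiraling appears only in a rank one matrix, which $\wedge^2$ annihilates.

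We use similar spirals to change the induced metric of an immersion.
A spiral across the level sets of a function costs some scalar curvature, and the cost is measured by a rotationally invariant function $E$ of the second fundamental form of the level sets.
This function is bounded along rank one lines, which lets us make the cost arbitrarily small on average.
The outcome is the following approximation theorem.

\begin{thm}\label{thm:approx}
Let $(M^n,g)$ be a closed Riemannian manifold with $n\ge2$, and let $\sigma$ be a continuous function with $\sigma<\Sc(g)$.
Let $f_0\colon M\to\R^q$, $q\ge n+2$, be an immersion with $g_{f_0}<g$ that has a nowhere vanishing normal field.
Then for every $\delta>0$ there is a smooth immersion $f$, regularly homotopic to $f_0$, such that
\[
|f-f_0|<\delta,\qquad |g_f-g|_g<\delta,\qquad \Sc(g_f)>\sigma .
\]
If $f_0$ is an embedding, then $f$ can be chosen to be an embedding isotopic to $f_0$.
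\end{thm}

Lower scalar curvature bounds pass to $C^0$ limits of metrics \cite{G14,B16}, so the conclusion fails if $\sigma$ exceeds $\Sc(g)$ anywhere.
Taking $\sigma=0$ gives our main application.

\begin{thm}\label{thm:main}
Let $M^n$ be a closed manifold that has a metric of positive scalar curvature, and let $q\ge n+2$.
An immersion (respectively, embedding) $M\to\R^q$ is regularly homotopic (respectively, isotopic) to a scalar positive one if and only if it has a nowhere vanishing normal field.
In particular, if $M$ immerses in $\R^N$, then it has a scalar positive immersion in $\R^{N+1}$.
\end{thm}

It follows that every such $M$ has a scalar positive immersion in $\R^{2n+1-\alpha(n)}$, where $\alpha(n)$ is the number of ones in the binary expansion of $n$; see Corollary~\ref{cor:dimension}.
The restriction $q\ge n+2$ cannot be removed; see Remark~\ref{rmk:sharp}.

The closest earlier result is due to Florit and Hanke \cite[Theorem~1.2]{FH}.
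By an extrinsic version of Gromov--Lawson surgery, they found scalar positive immersions of simply connected $M$ with $n\ge5$ in a Euclidean space whose dimension lies between $2n-1$ and $2n+11$.
They also answered their question for open manifolds, where Gromov's $h$-principle applies.
For arbitrary closed $M$, the only earlier bounds we know come from isometric embedding theorems \cite{N56,G86} and are quadratic in $n$.
When $n=2$, the question asks for a positively curved $\R P^2$ in $\R^4$.
This was long open (see \cite{FZ}) and follows from the recent theorem that every closed surface immerses isometrically in $\R^4$ \cite{OAI}.
In higher dimensions, a general metric has no smooth isometric immersion in codimension two, even locally.

The rotation and spiral mechanism resembles that of \cite{LW}; their log-concavity theorem is not needed.
Several ingredients of the proof are borrowed.
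Adding rank one metrics by oscillations goes back to Nash and Kuiper \cite{N54,K55}.
For surfaces, oscillation perpendicular to a family of curves and to their curvature vectors is used in \cite{OAI}; there the function $E$ vanishes identically.
Proposition~\ref{prop:prepare} follows the scheme of Gromov's convex integration \cite{G86}, with an additional estimate; compare also Feldman's work \cite{F73} on nowhere vanishing mean curvature.
Averaging the curvature of oscillating metrics is classical in relativity \cite{CB}, and related ways of adjusting the scalar curvature of abstract metrics appear in \cite{L99,ART}.

Section~\ref{sec:Pre} introduces the function $E$ and the objects on which the construction operates.
Section~\ref{sec:averaging} states a formula for the scalar curvature of an oscillating metric and uses it to absorb $E$.
Section~\ref{sec:spirals} constructs the spirals.
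The formula is proved in Section~\ref{sec:proof-formula}, and the two theorems are proved in Section~\ref{sec:existence}.

\section{\bf Preliminaries}\label{sec:Pre}

Throughout, $M$ is closed and connected, $n\ge2$, and $q\ge n+2$.
All data other than $\sigma$ are smooth.

\subsection{Scalar positivity in codimension two}\label{sec:codim-two}

Rotating the normal frame by an angle $\varphi$ replaces the shape operators by
\[
X_\varphi=\cos\varphi\, X+\sin\varphi\, Y,\qquad
Y_\varphi=-\sin\varphi\, X+\cos\varphi\, Y.
\]
As in \cite[Section~2.3]{LW}, this leaves $\wedge^2X+\wedge^2Y$ unchanged.
For a unit covector $\lambda$, we have
\[
\tr\wedge^2\pr{Y_\varphi+t\lambda^2}=\tr\wedge^2Y_\varphi+t\tr\pr{Y_\varphi|_{\ker\lambda}}.
\]
There is no quadratic term because $\lambda^2$ has rank one, and we can choose $\varphi$ so that the linear term vanishes too.
By \eqref{Gauss-wedge}, an arbitrarily large bending across $\ker\lambda$ in this normal direction does not affect the scalar curvature.
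The direction is the one perpendicular to the trace of $A$ over $\ker\lambda$.
We now set up this choice in every codimension.

\subsection{Description of the leaves}\label{sec:leaves}

A \textit{phase} on an open set $O\subseteq M$ is a function $w$ with $dw\ne0$ on $O$.
Its level sets are called \textit{leaves}, and we write $T^w=\ker dw$.
For an immersion $f$, put
\[
\gamma=g_f|_{T^w},\qquad N^w=\pr{df(T^w)}^\perp\subseteq\R^q .
\]
The second fundamental forms of the leaves in $\R^q$ give a section $S(f)$ of $\Sym^2(T^w)^*\otimes N^w$.
In coordinates $(y^1,\dots,y^{n-1},w)$, its components are the projections of $\partial_{y^j}\partial_{y^k}f$ to $N^w$.
Traces and norms of sections of this bundle are taken with respect to $\gamma$.

\begin{definition}
A section $S$ of $\Sym^2(T^w)^*\otimes N^w$ is {\bf transverse} at $x$ if $\tr S\notin df(T_xM)$.
\end{definition}

This is an open condition.
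Where it holds, the bundle
\begin{equation}\label{Q}
Q=\pr{df(TM)+\R\tr S}^\perp
\end{equation}
has rank $r=q-n-1\ge1$.
We denote by $\zeta_1,\dots,\zeta_q$ the orthogonal projections to $Q$ of the standard basis of $\R^q$.
They are smooth sections with $|\zeta_i|\le1$ and $\sum_i|\zeta_i|^2=r$.

\begin{lemma}\label{lem:positive-transverse}
At any point of $O$ where $\Sc(g_f)>0$, we have $\pair{\tr S(f),H}>0$.
\end{lemma}

\begin{proof}
Let $\nu\in TM$ be a unit normal of the leaf.
The part of $\tr S(f)$ normal to $M$ is $H-A(\nu,\nu)$, and $|A(\nu,\nu)|\le|A|<|H|$ by \eqref{Gauss}.
\end{proof}

\subsection{The function $E$}

\begin{definition}
Let $S$ be an $\R^q$-valued symmetric bilinear form on an $(n-1)$-dimensional space with inner product $\gamma$, and suppose $\tr S\ne0$.
We define
\[
E(S)=|\pi S|^2,
\]
where $\pi$ is the orthogonal projection of $\R^q$ onto $(\tr S)^\perp$.
\end{definition}

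The function $E$ is smooth in $(S,\gamma)$ and invariant under rotations of $\R^q$.
If $S$ has two components $X$ and $Y$, then $E(S)=|Y_\varphi|^2$, where $\varphi$ is chosen so that $\tr Y_\varphi=0$.
This normalization is the counterpart of the rotation by the mean characteristic angle in \cite[Section~6.2]{LW}.
It removes any single rank one term, however large.

\begin{lemma}\label{lem:E}
We have $E(\gamma\otimes\xi)=0$ for every nonzero $\xi\in\R^q$.
For every $S$, every covector $\lambda\ne0$, and every $p\in\R^q$ with $\tr(S+\lambda^2\otimes p)\ne0$,
\begin{equation}\label{E-bound}
E\pr{S+\lambda^2\otimes p}\le 2n|S|^2.
\end{equation}
\end{lemma}

\begin{proof}
The first statement is immediate.
For the second, we may assume $|\lambda|=1$.
Then
\[
S+\lambda^2\otimes p=\pr{S-\lambda^2\otimes\tr S}+\lambda^2\otimes\tr\pr{S+\lambda^2\otimes p}.
\]
The projection annihilates the last term, and the first has norm at most $(1+\sqrt{n-1})|S|\le\sqrt{2n}\,|S|$.
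\end{proof}

\subsection{Admissible triples}

Fix a Morse function $v$ on $M$.
Let $\Omega$ be an open set whose closure contains no critical point of $v$; it will be chosen in Lemma~\ref{lem:start}.

\begin{definition}
A {\bf reserve} is a function $b\ge0$ such that $\sqrt b$ is smooth and $\{b>0\}=\Omega$.
Given an immersion $f$, a positive semidefinite symmetric tensor $D$, and a reserve $b$, we put
\[
G(f,D,b)=g_f+D+b\,dv^2 .
\]
The triple $(f,D,b)$ is {\bf admissible} if $\Sc(G(f,D,b))>\sigma$.
\end{definition}

The tensor $D+b\,dv^2$ is the part of the metric not yet induced by the immersion.
We will first transfer $D$ to $g_f$, correcting the scalar curvature along the way by small changes of $b$.
The term $b\,dv^2$ is transferred last.
Note that $b+\psi$ is again a reserve if $\psi$ is supported in a fixed compact subset of $\Omega$ and $\sup|\psi|$ is small enough.

All our changes of the immersion will be of the following kind.
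Every family converging to $f$ in $C^1$ is an example.

\begin{lemma}\label{lem:isotopy}
Let $f$ be an immersion, and suppose $F_\eps\to f$ uniformly as $\eps\to0$.
Assume that $dF_\eps$ is uniformly bounded and that, for some $c_0>0$,
\[
\pair{dF_\eps(\tau),df(\tau)}\ge c_0|df(\tau)|^2\quad\text{for all }\tau\in TM\text{ and all small }\eps.
\]
Then for small $\eps$ the maps $(1-t)f+tF_\eps$, $0\le t\le1$, are immersions.
They are embeddings if $f$ is an embedding.
\end{lemma}

\begin{proof}
Each $F=(1-t)f+tF_\eps$ satisfies the same inequality with the constant $\min(c_0,1)$, so it is an immersion.
Cover $M$ by finitely many convex coordinate balls, independent of $t$ and $\eps$, so small that $\pair{dF_x(\tau),df_{x_0}(\tau)}>0$ for $\tau\ne0$ whenever $x$ lies in the ball with center $x_0$.
Integration along segments shows that $F$ is injective on each ball.
If $f$ is an embedding, then $|f(x)-f(y)|$ has a positive lower bound on the pairs that lie in no common ball.
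Uniform convergence now gives injectivity of $F$.
\end{proof}

\section{\bf Averaging of scalar curvature and its consequences}\label{sec:averaging}

Let $w$ be a phase on $O$.
A \textit{wave} of phase $w$ is a function, vector, or tensor $\Psi(x,s)$ on $O$ that depends smoothly on $s\in\R/2\pi\mathbb Z$ and vanishes for $x$ outside a compact subset of $O$.
We write $\Psi'$ for its derivative in $s$, $\ovl\Psi$ for its mean in $s$, and $d\Psi$ for its differential in $x$ with $s$ fixed.
In a formula on $M$ involving $\eps$, waves are evaluated at $s=w(x)/\eps$ and extended by zero.
Error terms $O(\eps)$ are uniform as $\eps\to0$ with all other data fixed.

\subsection{Scalar curvature of oscillating metrics}

Let $G$ be a metric on $M$, and consider
\begin{equation}\label{G-eps}
G_\eps=G+\eps k_1+\eps^2k_2+\eps^3k_3 .
\end{equation}
Here the $k_j$ are waves of symmetric tensors, and $k_3$ may also depend smoothly on $\eps\in[0,1]$, with fixed compact support.
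Write $\kappa_j=k_j|_{T^w}$.
In this subsection, traces and norms refer to $G$.
We let $\nu=\nabla w/|\nabla w|$, and we let $h=\dv\nu$ be the mean curvature of the leaves in $(M,G)$.

\begin{prop}\label{prop:formula}
If $\tr\kappa_1=0$, then
\begin{equation}\label{formula}
\begin{split}
\Sc(G_\eps)={}&\Sc(G)-\tfrac14|dw|^2|\kappa_1'|^2\\
&-|dw|^2\tr\kappa_2''+|dw|\,h\,k_1'(\nu,\nu)+R'+O(\eps).
\end{split}
\end{equation}
The wave $R$ depends only on $G$ and on the components $k_1(\,\cdot\,,\tau)$ with $\tau\in T^w$, and it vanishes outside the support of $k_1$.
\end{prop}

We defer the computation to Section~\ref{sec:proof-formula}.
The three waves on the second line of \eqref{formula} have mean zero.
A small multiple of $dv^2$ can replace them by any other wave of mean zero, and it can also remove the trace of $\kappa_1$.

\begin{cor}\label{cor:compensate}
Suppose $dw\wedge dv\ne0$ on $O$.
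Let $G_\eps$ be as in \eqref{G-eps}, with no assumption on $\tr\kappa_1$, and let $\phi$ be a real wave with $\ovl\phi=0$.
Then there are real waves $\psi_1,\psi_2$ such that
\[
\Sc\pr{G_\eps+(\eps\psi_1+\eps^2\psi_2)\,dv^2}\ge\Sc(G)+\phi-n|dw|^2\,\ovl{|\kappa_1'|^2}-O(\eps).
\]
\end{cor}

\begin{proof}
The covector $\theta=dv|_{T^w}$ does not vanish on $O$.
Put $\psi_1=-|\theta|^{-2}\tr\kappa_1$.
Then $\td\kappa_1=\kappa_1+\psi_1\theta^2$ is trace free, and $|\td\kappa_1'|^2\le2n|\kappa_1'|^2$ as in the proof of Lemma~\ref{lem:E}.
By \eqref{formula}, the scalar curvature in question equals
\[
\Sc(G)+\Psi-|dw|^2|\theta|^2\psi_2''+O(\eps),
\]
where the wave $\Psi$ does not depend on $\psi_2$ and $\ovl\Psi=-\frac14|dw|^2\,\ovl{|\td\kappa_1'|^2}$.
Take $\psi_2$ to be the periodic solution of mean zero of $|dw|^2|\theta|^2\psi_2''=\Psi-\ovl\Psi-\phi$.
\end{proof}

\subsection{Consequences for the leaves of an immersion}

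The next proposition is the main step of the proof.
It turns a tensor $S_0$, for which the scalar curvature dominates a multiple of $E$, into an actual second fundamental form with the same property.

\begin{prop}\label{prop:prepare}
Let $(f,D,b)$ be admissible, let $w$ be a phase on $O$, and let $c\ge0$ be a function on $M$ that vanishes outside a compact set $C\subseteq O$.
Let $S_0$ be a section of $\Sym^2(T^w)^*\otimes N^w$ over $O$ that is transverse on $C$.
Assume that $S(f)-S_0$ has compact support in $O\cap\Omega$ and that
\[
\Sc(G(f,D,b))>\sigma+cE(S_0)\quad\text{on }M,
\]
where the product is understood to be zero outside $C$.
Then for every $\delta>0$ there are an immersion $\td f$ and a reserve $\td b$ such that
\begin{enumerate}
\item $\td f=f$ and $\td b=b$ outside a compact subset of $O\cap\Omega$;
\item $\|\td f-f\|_{C^1}<\delta$ and $|\td b-b|\le\delta b$;
\item $S(\td f)$ is transverse on $C$, and $\Sc(G(\td f,D,\td b))>\sigma+cE(S(\td f))$ on $M$.
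\end{enumerate}
\end{prop}

\begin{proof}
At a point of $O\cap\Omega$, choose $n(n-1)/2$ covectors, none a multiple of $dv$, whose squares restrict to a basis of $\Sym^2(T^w)^*$.
Extend them to differentials of functions, which have the same properties nearby.
A partition of unity then gives
\[
S(f)-S_0=\sum_{j=1}^J\lambda_j^2\otimes p_j,\qquad \lambda_j=du_j|_{T^w}.
\]
Here $u_j$ is a phase on an open set $O_j\subseteq O\cap\Omega$, on which $\lambda_j\ne0$ and $du_j\wedge dv\ne0$, and $p_j$ is a section of $N^w$ with compact support in $O_j$.
We keep the maps $p_j\colon M\to\R^q$ fixed.
For any immersion $F$, let $\Pi_F$ be the projection onto $(dF(T^w))^\perp$, and define
\[
S_j(F)=S(F)-\sum_{i>j}\lambda_i^2\otimes\Pi_Fp_i .
\]
Thus $S_0(f)=S_0$ and $S_J(F)=S(F)$.
We modify $f$ and $b$ successively so that after the $j$th step
\begin{equation}\label{induction}
S_j(f)\text{ is transverse on }C\quad\text{and}\quad\Sc(G(f,D,b))>\sigma+cE(S_j(f)).
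\end{equation}
Assume this holds for $j-1$, and abbreviate
\[
S=S_{j-1}(f),\quad G=G(f,D,b),\quad \lambda=\lambda_j,\quad p=\Pi_fp_j .
\]
Then $S_j(f)=S+\lambda^2\otimes p$.

We first split $p$ into vectors along which transversality is never lost.
Let $\chi$ be a cutoff function, equal to $1$ on $C$ and compactly supported in the open set where $S$ is transverse.
Let $m\ge|p|$ be a smooth function with compact support in $O_j$.
Using the sections $\zeta_i$ of the bundle \eqref{Q}, set
\[
\Gamma_{i,\pm}=\chi\pr{\frac{|\zeta_i|^2}{2r}\,p\pm m\zeta_i}.
\]
These $2q$ sections of $N^w$ have sum $\chi p$, and
\[
\pair{\Gamma_{i,\pm},\zeta_i}=\chi|\zeta_i|^2\pr{\frac{\pair{p,\zeta_i}}{2r}\pm m}.
\]
Since $|\pair{p,\zeta_i}|\le m$, this vanishes only where $\chi m\zeta_i=0$, and there $\Gamma_{i,\pm}=0$.
The vector $\zeta_i$ is orthogonal to $df(TM)$ and to $\tr S$.
Hence $S+t\lambda^2\otimes\Gamma_{i,\pm}$ is transverse for all $t\in\R$ wherever $S$ is.

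Given $0<\mu<1$, choose functions $\varrho_{i,\pm}(s)$ of mean one whose supports are pairwise disjoint and lie in an arc of length $2\pi\mu$.
Consider the wave
\[
\Gamma(x,s)=\sum_{i,\pm}\varrho_{i,\pm}(s)\,\Gamma_{i,\pm}(x)
\]
of phase $u_j$.
It has mean $\chi p$, and $S+\lambda^2\otimes\Gamma$ is transverse wherever $S$ is.
Put $e(x,s)=E(S+\lambda^2\otimes\Gamma)$.
Off the arc we have $e=E(S)$, while on the arc \eqref{E-bound} applies, although $\Gamma$ may be very large there.
Therefore
\[
\ovl e\le E(S)+2n\mu|S|^2 .
\]
By compactness, we can fix $\mu$ so small that
\begin{equation}\label{mean-margin}
\Sc(G)>\sigma+c\,\ovl e\quad\text{on }M.
\end{equation}

Next, let $Z$ be the wave of mean zero with $Z''=\Gamma-\chi p$.
It takes values in $N^w$.
Put
\[
f_\eps(x)=f(x)+\eps^2Z\pr{x,u_j(x)/\eps},\qquad\text{so that}\qquad
df_\eps=df+\eps Z'du_j+\eps^2dZ .
\]
Then $f_\eps\to f$ in $C^1$.
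Differentiating once more along the leaves of $w$, we obtain
\begin{equation}\label{new-S}
S_j(f_\eps)=S_j(f)+\lambda^2\otimes Z''+O(\eps)=S+\lambda^2\otimes\Gamma+O(\eps)\quad\text{on }C.
\end{equation}
By compactness of $C\times\R/2\pi\mathbb Z$, for small $\eps$ the tensor $S_j(f_\eps)$ is transverse on $C$ and $cE(S_j(f_\eps))=ce+O(\eps)$.

Finally, $G(f_\eps,D,b)$ has the form \eqref{G-eps} with phase $u_j$.
Its first order term is twice the symmetric product of $\pair{df,Z'}$ and $du_j$, which vanishes on $\ker du_j$.
Apply Corollary~\ref{cor:compensate} with $\kappa_1=0$ and $\phi=c(e-\ovl e)$.
It gives a reserve $b_\eps=b+\eps\psi_1+\eps^2\psi_2$ such that
\[
\Sc(G(f_\eps,D,b_\eps))\ge\Sc(G)-c\,\ovl e+cE(S_j(f_\eps))-O(\eps).
\]
In view of \eqref{mean-margin}, the pair $(f_\eps,b_\eps)$ satisfies \eqref{induction} for small $\eps$.
The changes are supported in a compact subset of $O_j$ independent of $\eps$, so (1) and (2) hold if $\eps$ is small enough at each of the $J$ steps.
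\end{proof}

\section{\bf Spirals}\label{sec:spirals}

\subsection{Symmetric examples}

An example is the family of $SO(n)$-symmetric Lagrangians
\[
F(w,u)=\rho(w)e^{i\varphi(w)}u\in\mathbb C^n,\qquad u\in\mathbb S^{n-1},
\]
which are almost isoclinic for every function $\varphi$ as soon as $\rho$ and $\rho_w$ are positive \cite[Section~4.2]{LW}.
Their induced metrics are
\[
\rho_w^2\,dw^2+\rho^2g_{\mathbb S^{n-1}}+(\rho\varphi_w)^2dw^2 .
\]
Thus spiraling adds a rank one term to the metric and produces no error.
The extra velocity $i\varphi_wF$ is perpendicular to the leaves and to their mean curvature vectors, and the leaves are umbilic, so that $E=0$.

\subsection{Spirals on a general immersion}

On a general immersion we keep the same orthogonality, and $E$ controls the error.

\begin{prop}\label{prop:spiral}
Let $f$ be an immersion, $w$ a phase on $O$, and $a$ a function with compact support $C\subseteq O$.
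Suppose $S=S(f)$ is transverse on $C$, and put $\eta=\tr S$.
There is an $\R^q$-valued wave $W$, vanishing outside $C$, with the following properties.
For every real wave $z$ vanishing outside $C$, the maps
\[
F_\eps=f+\eps W+\eps^2z\eta
\]
satisfy the hypotheses of Lemma~\ref{lem:isotopy}, and $g_{F_\eps}$ has the form \eqref{G-eps} with $G=g_f+a^2dw^2$ and
\begin{equation}\label{kappa}
\tr_\gamma\kappa_1=0,\qquad\ovl{|\kappa_1'|_\gamma^2}\le4a^2E(S).
\end{equation}
Moreover, $z$ can be chosen so that
\begin{equation}\label{spiral-Sc}
\Sc(g_{F_\eps})\ge\Sc\pr{g_f+a^2dw^2}-a^2|dw|_{g_f}^2E(S)-O(\eps).
\end{equation}
\end{prop}

\begin{proof}
We work on a neighborhood of $C$ where $S$ is transverse.
Let $\tau^\top$ be the $g_f$-orthogonal projection of $\tau\in TM$ to $T^w$.
There is a nowhere vanishing section $V_0$ of $N^w$ with
\[
df(\tau)=df(\tau^\top)+dw(\tau)V_0 .
\]
By transversality, $V_0$ and $\eta$ are linearly independent.
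Hence the projection of $V_0$ to $P=N^w\cap\eta^\perp$ has the form $\rho e_0$, with $\rho>0$ and $|e_0|=1$.
We have an orthogonal splitting $P=\R e_0\oplus Q$, with $Q$ as in \eqref{Q}.

We first construct a loop of velocities with mean $V_0$.
Let
\[
\beta(x,s)=\sum_{i=1}^q\zeta_i(x)\sin(is),\qquad
\mathcal I(x,\theta)=\ovl{(1+\theta|\beta|^2)^{-1/2}}\quad(\theta\ge0).
\]
For each $x$, $\beta$ is a nonzero trigonometric polynomial and so has finitely many zeros.
Thus $\mathcal I(x,0)=1$, $\partial_\theta\mathcal I<0$, and $\mathcal I\to0$ as $\theta\to\infty$.
The equation $\mathcal I(x,\Theta)=\rho/\sqrt{\rho^2+t}$ therefore defines a smooth function $\Theta(x,t)$ for $t\ge0$, with $\Theta(x,0)=0$ and $\partial_t\Theta>0$.
We can write $\Theta=t\,\Theta_1$ with $\Theta_1$ smooth and positive.
Then $\hat a=a\sqrt{\Theta_1(x,a^2)}$ is smooth, and we set
\[
V=V_0-\rho e_0+\sqrt{\rho^2+a^2}\,\frac{e_0+\hat a\beta}{\sqrt{1+\hat a^2|\beta|^2}} .
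\]
Clearly $V=V_0$ where $a=0$.
The choice of $\hat a$ and the oddness of $\beta$ in $s$ give the first of the following properties, and the others are immediate:
\begin{equation}\label{V}
\ovl V=V_0,\qquad V-V_0\in P,\qquad|V|^2=|V_0|^2+a^2,\qquad\pair{V,V_0}>0 .
\end{equation}
Define $W(x,s)=\int_0^s(V(x,t)-V_0(x))\,dt$.
It is periodic, takes values in $P$, and vanishes outside $C$.

Next we compute the metric.
With $L(\tau)=df(\tau^\top)+dw(\tau)V$, we have
\[
dF_\eps=L+\eps\pr{dW+z'\eta\,dw}+\eps^2d(z\eta).
\]
Since $\pair{L(\tau),df(\tau)}=|df(\tau^\top)|^2+\pair{V,V_0}\,dw(\tau)^2$, Lemma~\ref{lem:isotopy} applies.
By \eqref{V}, $\pair{L,L}=g_f+a^2dw^2$, which gives the form \eqref{G-eps}.
Both $W$ and $\eta$ are orthogonal to $df(T^w)$.
Differentiating these relations along the leaves yields
\begin{equation}\label{kappa-12}
\kappa_1=-2\pair{S,W},\qquad\kappa_2=\pair{dW,dW}|_{T^w}-2z\pair{S,\eta}.
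\end{equation}
Hence $\tr_\gamma\kappa_1=-2\pair{\eta,W}=0$.
Because $V-V_0$ is orthogonal to $\eta$, we also have $|\kappa_1'|^2_\gamma\le4E(S)|V-V_0|^2$.
The mean of $|V-V_0|^2$ is $a^2$ by \eqref{V}, and \eqref{kappa} follows.

It remains to choose $z$.
The metrics $G$ and $g_f$ agree on $T^w$, so Proposition~\ref{prop:formula} applies.
They also have the same orthogonal complement to $T^w$.
In coordinates with $\partial_w$ in this complement, $\partial_wf=V_0$ and $\partial_w\gamma=-2\pair{S,V_0}$.
Thus, with $\ell=(|V_0|^2+a^2)^{1/2}$,
\[
|dw|_G=\ell^{-1},\qquad h=-\ell^{-1}\pair{V_0,\eta}.
\]
The contribution of $z$ to $k_1$ is $2z'\pair{V,\eta}dw^2=2z'\pair{V_0,\eta}dw^2$, which affects neither $\kappa_1$ nor $R$.
Its contribution to $\tr\kappa_2$ is $-2z|\eta|^2$ by \eqref{kappa-12}.
Therefore \eqref{formula} becomes
\[
\Sc(g_{F_\eps})=\Sc(G)+\Psi+\frac2{\ell^2}\pr{|\eta|^2-\frac{\pair{V_0,\eta}^2}{\ell^2}}z''+O(\eps).
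\]
Here the wave $\Psi$ is independent of $z$, vanishes outside $C$, and has mean $-\frac14\ell^{-2}\,\ovl{|\kappa_1'|^2}$.
The coefficient of $z''$ does not depend on $s$.
It is positive, since $\ell\ge|V_0|$ and $V_0,\eta$ are linearly independent.
We can therefore choose $z$ of mean zero so that the term containing $z''$ equals $\ovl\Psi-\Psi$.
Now \eqref{spiral-Sc} follows from \eqref{kappa} and $\ell^{-1}\le|dw|_{g_f}$.
\end{proof}

\section{\bf Proof of the averaging formula}\label{sec:proof-formula}

For any metric $G$ and phase $w$, let $\gamma$ now denote the metric that $G$ induces on the leaves.
Let $K=\nabla\nu|_{T^w}$ be their second fundamental form in $(M,G)$, and put $h=\tr K$ and $\ell=|dw|^{-1}$.
The Gauss equation and the variation formula for the mean curvature are
\begin{align*}
\Sc(G)&=\Sc(\gamma)+2\Ric(\nu,\nu)-h^2+|K|^2,\\
\nu(h)&=-\ell^{-1}\Delta_\gamma\ell-|K|^2-\Ric(\nu,\nu).
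\end{align*}
Together they give
\begin{equation}\label{foliation}
\Sc(G)=\Sc(\gamma)-2\ell^{-1}\Delta_\gamma\ell-2\nu(h)-h^2-|K|^2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Using the flow of $\nabla w/|\nabla w|^2$, choose local coordinates $(y,w)$ in which $G=\gamma+\ell^2dw^2$.
Write
\[
G_\eps=(\gamma_\eps)_{jk}\pr{dy^j+B_\eps^jdw}\pr{dy^k+B_\eps^kdw}+\ell_\eps^2dw^2 .
\]
The coefficients are smooth functions of $(y,w,s,\eps)$, and
\begin{gather*}
\gamma_\eps=\gamma+\eps\kappa_1+\eps^2\kappa_2+O(\eps^3),\qquad B_\eps=\eps B_1+O(\eps^2),\\
\ell_\eps=\ell\pr{1+\tfrac\eps2k_1(\nu,\nu)}+O(\eps^2),
\end{gather*}
where $\gamma(B_1,\tau)=\ell\,k_1(\nu,\tau)$ for $\tau\in T^w$.
In this proof, $O(\eps^j)$ stands for $\eps^j$ times a smooth function of $(y,w,s,\eps)$.
After the substitution $s=w/\eps$, derivatives in $y$ are unchanged, while the derivative in $w$ becomes $\mathcal D=\partial_w+\eps^{-1}\partial_s$.

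We apply \eqref{foliation} to $G_\eps$.
The first two terms involve only derivatives in $y$, so they differ from those of $G$ by $O(\eps)$.
The second fundamental form is
\[
K_\eps=\frac1{2\ell_\eps}\pr{\mathcal D\gamma_\eps-\mathcal L_{B_\eps}\gamma_\eps}=K+\frac{\kappa_1'}{2\ell}+O(\eps).
\]
For the mean curvature we need one more order.
Since $\tr\kappa_1=0$,
\[
\log\det\gamma_\eps=\log\det\gamma+\eps^2\pr{\tr\kappa_2-\tfrac12|\kappa_1|^2}+O(\eps^3).
\]
It follows that
\[
h_\eps=\frac1{\ell_\eps}\pr{\tfrac12\mathcal D\log\det\gamma_\eps-\dv_{\gamma_\eps}B_\eps}=h+\eps h_1+O(\eps^2),
\]
where
\[
h_1=\frac1{2\ell}\pr{\tr\kappa_2-\tfrac12|\kappa_1|^2}'-\frac1\ell\dv_\gamma B_1-\frac h2\,k_1(\nu,\nu).
\]
The unit normal acts as $\nu_\eps=\ell_\eps^{-1}(\mathcal D-B_\eps)$, so $\nu_\eps(h_\eps)=\nu(h)+\ell^{-1}h_1'+O(\eps)$.
Substitution in \eqref{foliation} gives
\[
\Sc(G_\eps)=\Sc(G)-\frac2\ell h_1'-\frac1\ell\pair{K,\kappa_1'}-\frac1{4\ell^2}|\kappa_1'|^2+O(\eps).
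\]
This is \eqref{formula} with
\[
R=\frac1{\ell^2}\pr{\pair{\kappa_1,\kappa_1'}+2\dv_\gamma B_1}-\frac1\ell\pair{K,\kappa_1}.
\]
This expression is independent of the coordinates and has the stated properties.
\end{proof}

\section{\bf Existence theorems for scalar positive immersions}\label{sec:existence}

\subsection{The initial triple}

The tensor $b\,dv^2$ vanishes at the critical points of $v$, so we treat those points first.

\begin{lemma}\label{lem:start}
Under the assumptions of Theorem~\ref{thm:approx}, there are a union $U$ of small disjoint balls around the critical points of $v$, an open set $\Omega\supseteq M\setminus U$, and an admissible triple $(f,D,b)$ such that the following hold.
\begin{enumerate}
\item $f$ and $G(f,D,b)$ are as close as we wish to $f_0$ and $g$ in $C^0$.
The map $f$ is regularly homotopic to $f_0$, through embeddings if $f_0$ is an embedding.
\item $\Sc(g_f)>0$ on $\ovl U$.
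\item $D$ is a finite sum of tensors $a^2dw^2$, where $w$ is a phase on a ball $O\subseteq M\setminus\ovl U$ with $dw\wedge dv\ne0$, and $a$ has compact support in $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near each critical point $x_0$, use $g$-normal coordinates $x$, and put $t=|x|$.
For $\eps>0$, there is a function $\chi_\eps(t)\in[0,1]$, equal to $1$ near $0$ and to $0$ for $t\ge\eps$, with
\[
t|\partial_t\chi_\eps|+t^2|\partial_t^2\chi_\eps|\le\eps.
\]
One takes a slowly varying function of $\log t$.

Write $df_0(x_0)=IT$, where $I\colon\R^n\to\R^q$ is a linear isometry and $T$ is symmetric with eigenvalues in $(0,1)$.
Replace $f_0$ by
\[
(1-\chi_\eps)f_0+\chi_\eps\pr{f_0(x_0)+\tfrac12Ix}.
\]
On $\{t\le\eps\}$, the differential of this map is $I\pr{(1-\chi_\eps)T+\frac12\chi_\eps}+O(\eps)$.
For small $\eps$, its induced metric is therefore smaller than $g$, and Lemma~\ref{lem:isotopy} applies.
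We may thus assume that $f_0=f_0(x_0)+\frac12Ix$ near $x_0$.

Choose a function $\rho(t)$ with $\rho=t-t^3$ near $0$, $\rho=t/2$ for $t\ge1$, and $0<\partial_t\rho<1$ for $t>0$.
Define $\Phi\colon\R^n\to\R^{n+1}$ by
\[
\Phi(x)=\pr{\rho(t)\,x/t,\ c_1\chi_1(t)\,t^2}.
\]
If $c_1>0$ is small, there is $c_2>0$ with $g_\Phi\le(1-c_2t^2)|dx|^2$ on $\{t\le1\}$.
Moreover $g_\Phi=|dx|^2+O(t^2)$, and $\Sc(g_\Phi)(0)=4c_1^2n(n-1)>0$.
Extend $I$ to a linear isometry of $\R^{n+1}$ into $\R^q$.
For a new small $\eps$, let $f=f_0(x_0)+\eps I\Phi(x/\eps)$ on $\{t\le\eps\}$, and let $f=f_0$ away from these balls.
Lemma~\ref{lem:isotopy} applies again, because $\partial_t\rho$ and $\rho/t$ are positive.
Since $g=|dx|^2+O(t^2)$, we can fix $\eps$ so small that $D_0=g-g_f$ is positive definite away from the critical points, and at each of them
\[
D_0=O(t^2),\qquad\Sc(g_f)(x_0)>\max(\sigma(x_0),0).
\]

For yet another small $\eps$, let $\theta$ equal $1-\chi_\eps$ near the critical points and $1$ elsewhere.
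Put $D=\theta^2D_0$.
Then $g_f+D=(1-\theta^2)g_f+\theta^2g$.
On $\{t\le\eps\}$, the terms of its $2$-jet in which $\theta$ is differentiated are $O(\eps)$, since $D_0$ vanishes to second order at $x_0$.
The metrics $g_f$ and $g$ have the same $1$-jet at $x_0$, and scalar curvature is affine in the second derivatives of the metric.
Hence, on this ball,
\[
\Sc(g_f+D)=(1-\theta^2)\Sc(g_f)(x_0)+\theta^2\Sc(g)(x_0)+O(\eps).
\]
Outside these balls, $g_f+D=g$.
So for small $\eps$ the metric $g_f+D$ is $C^0$-close to $g$ and has scalar curvature greater than $\sigma$.

Choose $U$ so small that $\theta=0$ near $\ovl U$ and (2) holds.
Let $a_0\ge0$ vanish near the critical points and be positive on $M\setminus U$.
Put $\Omega=\{a_0>0\}$, and let $b$ be a small positive multiple of $a_0^2$.
Then $(f,D,b)$ is admissible and satisfies (1).

Finally, (3) is Nash's decomposition.
At a point of the support of $\theta$, write $D_0$ as a positive combination of $n(n+1)/2$ squares of covectors that form a basis of the symmetric tensors.
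After a small perturbation, none of the covectors is a multiple of $dv$.
On a small ball we then have $D_0=\sum_jm_j\,dw_j^2$, with smooth $m_j>0$ and $dw_j\wedge dv\ne0$.
Take finitely many functions $\theta_i$, compactly supported in such balls, with $\sum_i\theta_i^2=1$ on the support of $\theta$.
The required amplitudes are $\theta\,\theta_i\sqrt{m_j}$.
\end{proof}

\subsection{Immersions with a lower scalar curvature bound}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Start with the triple $(f,D,b)$ of Lemma~\ref{lem:start}.
We make finitely many changes.
Each of them moves the immersion and the metric $G$ by an arbitrarily small amount in $C^0$, and each is covered by Lemma~\ref{lem:isotopy}.
It therefore suffices to keep track of the scalar curvature.

We first remove the terms of $D$ one at a time.
Write $D=a^2dw^2+D_1$, where $a$, $w$, $O$ are as in Lemma~\ref{lem:start}(3) and $D_1$ is the sum of the remaining terms.
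Note that $O\subseteq\Omega$.
Let $C$ be the support of $a$, let $\xi$ be a unit normal field of $f$ on the ball $O$, and let $\chi$ be compactly supported in $O$ and equal to $1$ on $C$.
Put
\[
S_0=\chi\,\gamma\otimes\xi+(1-\chi)S(f),\qquad c=8n\,a^2|dw|^2_{g_f}.
\]
On $C$, the tensor $S_0$ is transverse and $E(S_0)=0$.
Proposition~\ref{prop:prepare} gives $\td f$ and $\td b$ such that $S(\td f)$ is transverse on $C$, $|dw|^2_{g_{\td f}}\le2|dw|^2_{g_f}$, and $\td G=G(\td f,D,\td b)$ satisfies
\begin{equation}\label{margin}
\Sc(\td G)>\sigma+cE(S(\td f)).
\end{equation}
Apply Proposition~\ref{prop:spiral} to $\td f$ with $z=0$.
The metric $G(F_\eps,D_1,\td b)$ has the form \eqref{G-eps} with leading term $\td G$.
Since $\td G\ge g_{\td f}$, norms of covariant tensors with respect to $\td G$ are at most those with respect to $g_{\td f}$.
Thus \eqref{kappa} gives
\[
n|dw|^2_{\td G}\,\ovl{|\kappa_1'|^2_{\td G}}\le cE(S(\td f)).
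\]
By \eqref{margin} and Corollary~\ref{cor:compensate} with $\phi=0$, the triple $(F_\eps,D_1,\td b+\eps\psi_1+\eps^2\psi_2)$ is admissible for small $\eps$.
The immersion has not changed on $\ovl U$.
After finitely many repetitions, we reach an admissible triple $(f,0,b)$ with $\Sc(g_f)>0$ on $\ovl U$.

It remains to transfer $b\,dv^2$.
We use the phase $w=v$ on the set $O$ of its regular points, and $C=\ovl\Omega$.
This is where the global normal field is needed.
As $f$ is regularly homotopic to $f_0$, its normal bundle has a nowhere vanishing section $\xi$.
Let $U_1$ be a union of slightly smaller balls in $U$ that still contains the compact set $M\setminus\Omega$.
The normal bundle has rank at least two, so any two nowhere vanishing sections over a ball are homotopic through such sections.
Since $H\ne0$ on $\ovl U$, we may assume that $\xi=H$ on $U_1$.

For $\delta_1>0$, let $\chi\colon M\to[0,1]$ be equal to $1$ near $M\setminus\Omega=\{b=0\}$ and supported in $U_1\cap\{b<\delta_1\}$.
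Put
\[
S_0=\chi S(f)+(1-\chi)\gamma\otimes\xi,\qquad c=4b\,|dv|^2_{g_f}.
\]
Then $S(f)-S_0$ has compact support in $\Omega$.
Lemma~\ref{lem:positive-transverse} shows that $\pair{\tr S_0,\xi}>0$, so $S_0$ is transverse on $C$.
Where $\chi=0$, we have $E(S_0)=0$.
On the rest of $C$ we have $b<\delta_1$, and $E(S_0)\le|S_0|^2$ is bounded independently of $\chi$.
For small $\delta_1$, it follows that $\Sc(G(f,0,b))>\sigma+cE(S_0)$ on $M$.

Proposition~\ref{prop:prepare} now gives $\td f$ and $\td b$ such that $S(\td f)$ is transverse on $C$ and
\[
\td b\,|dv|^2_{g_{\td f}}\le c,\qquad\Sc\big(g_{\td f}+\td b\,dv^2\big)>\sigma+cE(S(\td f)).
\]
Apply Proposition~\ref{prop:spiral} to $\td f$ with the smooth amplitude $a=\td b^{1/2}$, choosing $z$ so that \eqref{spiral-Sc} holds.
Then $g_{F_\eps}=g_{\td f}+\td b\,dv^2+O(\eps)$, and $\Sc(g_{F_\eps})>\sigma$ for small $\eps$.
This $F_\eps$ is the required map.
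\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition is necessary by \eqref{Gauss}, because regularly homotopic immersions have isomorphic normal bundles.
Conversely, suppose $f_0$ has a nowhere vanishing normal field.
Multiply a metric $g$ of positive scalar curvature by a large constant so that $g>g_{f_0}$, and apply Theorem~\ref{thm:approx} with $\sigma=0$.

If $M$ immerses in $\R^N$, then $N\ge n+1$ since $M$ is closed.
Composing with the inclusion $\R^N\subseteq\R^{N+1}$ gives an immersion of codimension at least two with a constant normal field.
This proves the last statement.
\end{proof}

Existence in codimension at least two is thus reduced to classical immersion theory.

\begin{cor}\label{cor:dimension}
Let $M^n$ be a closed manifold that has a metric of positive scalar curvature.
\begin{enumerate}
\item For $N>n$, $M$ has a scalar positive immersion in $\R^{N+1}$ if and only if it immerses in $\R^N$.
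\item $M$ has a scalar positive immersion in $\R^{2n+1-\alpha(n)}$.
For $M=\mathbb CP^m$ with $m\ge2$ a power of two, this dimension equals $4m$ and is the least possible.
\item If $M$ is orientable, every embedding $M\to\R^{n+2}$ is isotopic to a scalar positive one.
This applies in particular to every knotted $\mathbb S^n\subseteq\R^{n+2}$ with $n\ge2$.
\end{enumerate}
\end{cor}

\begin{proof}
By Hirsch \cite[Theorem~6.4]{H59}, if $N>n$ and $M$ has an immersion in $\R^{N+1}$ with a nowhere vanishing normal field, then $M$ immerses in $\R^N$.
Together with Theorem~\ref{thm:main}, this gives (1).
By Cohen \cite{C85}, every closed $n$-manifold with $n\ge2$ immerses in $\R^{2n-\alpha(n)}$.
For the stated $m$, $\mathbb CP^m$ does not immerse in $\R^{4m-2}$; see \cite[Example~1.3]{FH}.
This gives (2).
In (3), the normal bundle is an oriented plane bundle.
Its Euler class vanishes because $M$ is embedded in Euclidean space, so it is trivial.
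\end{proof}

\subsection{Three-manifolds}

In dimension three, Corollary~\ref{cor:dimension}(2) is sharp for all but one family of manifolds.

\begin{cor}\label{cor:three}
Every closed connected $3$-manifold with a metric of positive scalar curvature has a scalar positive immersion in $\R^5$.
It has none in $\R^4$ unless it is $\mathbb S^3$ or a connected sum of copies of $\mathbb S^2\times\mathbb S^1$.
\end{cor}

\begin{proof}
The first statement holds because $\alpha(3)=2$.
For a scalar positive hypersurface of $\R^4$, use the unit normal $H/|H|$.
By \eqref{Gauss}, each principal curvature is less than the sum of all three, so the sum of any two is positive.
Huisken and Sinestrari \cite{HS} proved that a closed immersed hypersurface of $\R^{n+1}$, $n\ge3$, with this property is diffeomorphic to $\mathbb S^n$ or to a finite connected sum of copies of $\mathbb S^{n-1}\times\mathbb S^1$.
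\end{proof}

\begin{remark}\label{rmk:sharp}
The manifold $\R P^3$ has a metric of positive scalar curvature and immerses in $\R^4$ with trivial normal bundle.
By Corollary~\ref{cor:three}, it has no scalar positive immersion in $\R^4$.
Hence Theorems~\ref{thm:approx} and~\ref{thm:main} both fail for $q=n+1$.
\end{remark}

\end{document}
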